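\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The spherical SK ground state with an arbitrary spike]{Ground state fluctuations of the spherical Sherrington-Kirkpatrick model with an arbitrary spike}
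\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the ground state of the spherical Sherrington-Kirkpatrick Hamiltonian with an arbitrary spike function. For Gaussian disorder its law is within $N^{-c}$, in Kolmogorov distance and uniformly over all spikes, of a one-dimensional variational problem built from the stochastic Airy operator. For general Wigner disorder and any spike direction we obtain the limit laws for every polynomial spike, a necessary and sufficient condition for Tracy-Widom fluctuations, and new laws on the scales $N^{2/5},N^{3/7},\dots$. We also treat the maximum of the TAP free energy on the ball.
\end{abstract}

\maketitle

\section{Introduction}

The maximum of a random quadratic form on the unit sphere of $\R^N$ is its top eigenvalue. If one adds a ``spike'', that is, a function of the overlap with a fixed direction, then the maximizer may or may not align with that direction, and the fluctuations of the maximum change accordingly. Belius and Fr\"ober \cite{BF} computed these fluctuations for Gaussian disorder and a smooth spike, when the limiting overlap is unique up to sign, non-zero and non-degenerate. We remove all of these assumptions.

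Let $J$ be a real symmetric $N\times N$ \emph{Wigner matrix}. By this we mean that the entries $J_{ij}$, $i\le j$, are independent and centered with variance $\frac12(1+\delta_{ij})$, and that $\PP(|J_{ij}|\ge t)\le\vartheta^{-1}\exp(-t^\vartheta)$ for a fixed $\vartheta>0$. The Gaussian case is the GOE. For $\beta>0$, a deterministic unit vector $v$ and $f:[-1,1]\to\R$, the \emph{ground state} is
\begin{equation}
L_N=\sup_{|\sigma|=1}\{\beta H_N(\sigma)+Nf(v\cdot\sigma)\},\qquad H_N(\sigma)=\sqrt N\sigma^TJ\sigma .
\end{equation}
Throughout we write
\[
M=\sqrt{2/N}\,J,\qquad b=\beta/\sqrt2,\qquad x=\sqrt{1-\alpha^2},\qquad \cB(\alpha)=f(\alpha)+2bx,
\]
and $\gamma_N=\sqrt N\sum_{i\ne j}v_iv_j\E[M_{ij}^3]$. The numbers $\gamma_N$ are bounded, and vanish for the GOE.

One random process governs all spikes. Let $B$ be a standard Brownian motion and write $\int F\,dB=-\int_0^\infty F'B\,ds$. For $\phi\in H^1(0,\infty)$ with $s\phi\in L^2$ let
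\[
Q(\phi)=-\int_0^\infty(\phi'^2+s\phi^2)\,ds+2\int\phi^2\,dB .
\]
Up to sign this is the quadratic form of the stochastic Airy operator \cite{RRV}. For $t\ge0$ define
\begin{equation}
\cE(t)=\sup_{\|\phi\|_2=1,\ \phi(0)^2=t}Q(\phi),\qquad \cA(t)=\cE(t)+\frac{t^2}4,\qquad \cZ(t)=2t\int e^{-ts}\,dB,
\end{equation}
with $\cZ(0)=0$, and set
\begin{equation}
\cU_N(\alpha)=\frac{1+x}{2N^{2/3}}\,\cA(t_N),\qquad t_N=t_N(\alpha)=4N^{1/3}\,\frac{1-x}{1+x}.
\end{equation}
Our first result makes no assumption on the shape or regularity of $f$.

\begin{theorem}[Arbitrary spike]\label{thm:all}
There are an absolute constant $c>0$ and a constant $C=C(\vartheta)$ such that the following holds for all $N\ge2$, $\beta>0$, $v$, and all $f$ that are bounded above. With
\[
\mathcal L_N=N\sup_{\alpha\in[-1,1]}\Big\{\cB(\alpha)+b\,\cU_N(\alpha)+\frac{b\gamma_N}{\sqrt N}\,\alpha^2x^2\Big\}
\]
we have
\begin{equation}
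\sup_{y\in\R}\big|\PP(L_N\le y)-\PP(\mathcal L_N\le y)\big|\le C\|v\|_\infty^{c}.
\end{equation}
For the GOE the right-hand side can be replaced by $CN^{-c}$, for every $v$.
\end{theorem}

In particular $f$ and $\beta$ may depend on $N$, so all critical windows are included. The Kolmogorov distance is scale invariant, so the approximation is accurate on the true scale of the fluctuations, whatever that scale is. The exponent $c$ that we obtain is small, and we make no claim about its optimal value. For localized $v$ the law of $L_N$ is not universal. Proposition \ref{prop:coupling} gives the corresponding approximation for every $v$.

We now fix $\beta$ and a continuous $f$, and describe the limit laws. Let $\cB^*=\max\cB$ and
\[
\Delta_N=L_N-N\cB^*,\qquad d(\alpha)=\cB^*-\max\{\cB(\alpha),\cB(-\alpha)\},\qquad \cM=\{\alpha\in[0,1]:d(\alpha)=0\}.
\]
Let $g_0,g_1,\dots$ be independent standard Gaussians, independent of $J$. Put $\xi_0=\sqrt N\,v^TMv$, $\xi_1=\sqrt N(|Mv|^2-1)$ and
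\begin{align*}
\Xi_N(y)&=\frac{\sqrt N}{y^2}\Big(v^T\big(y+y^{-1}-M\big)^{-1}v-y\Big),&
\Xi_N^*(y)&=\xi_0+\xi_1y+\gamma_Ny^2+\sqrt2\sum_{j\ge2}g_jy^j,\\
Z_N(\alpha)&=\alpha^2\,\Xi_N(x),& Z_N^*(\alpha)&=\alpha^2\,\Xi^*_N(x),\quad Z_N^*(0)=0,
\end{align*}
as well as $V_N(\alpha)=\alpha^2x\big(\Xi_N(x)^2+\frac14\alpha^2\,\Xi_N'(x)^2\big)$. We write $X_N\simeq X_N'$ if both sequences are tight and the L\'evy-Prokhorov distance between their laws tends to zero.

\begin{theorem}[Limit laws on sphere]\label{thm:sphere}
Let $f$ be continuous and let $v=v_N$ be any unit vectors.

\textbf{(a)} (First order) It holds that
\[
N^{-1/2}\Delta_N\simeq b\max_{\alpha\in\cM}Z_N^*(\alpha).
\]
For the GOE, or if $\|v\|_\infty\to0$, one may replace $(\xi_0,\xi_1)$ by $\sqrt2(g_0,g_1)$ in $\Xi_N^*$.

\textbf{(b)} (Zero overlap) Suppose $\cM=\{0\}$. Then $N^{-1/3}\Delta_N/b$ converges to the GOE Tracy-Widom law if and only if $d(\alpha)/\alpha^4\to\infty$ as $\alpha\downarrow0$. If instead $d(\alpha)\sim\fc\,\alpha^p$ with $\fc>0$ and $p\ge4$, then
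\begin{equation}
N^{-\frac{p-2}{2(p-1)}}\Delta_N\overset{d}{\longrightarrow}
\begin{cases}
\sup_{t\ge0}\{b\cA(t)-\fc\,t^2\}&\text{if }p=4,\\[2pt]
\sup_{t\ge0}\{b\cZ(t)-\fc\,t^{p/2}\}&\text{if }p>4.
\end{cases}
\end{equation}

\textbf{(c)} (Second order) Suppose $\cM=\{\hat\alpha\}$ with $0<\hat\alpha<1$, and $d(\hat\alpha+u)\sim\fc|u|^p$ as $u\to0$, with $\fc>0$ and $p\ge2$. Then
\begin{equation}\label{eq:second}
\Delta_N=b\sqrt NZ_N(\hat\alpha)-bV_N(\hat\alpha)+N^{\frac{p-2}{2(p-1)}}\bigg((p-1)\fc\,\Big|\frac{bZ_N'(\hat\alpha)}{p\fc}\Big|^{\frac p{p-1}}+o_{\PP}(1)\bigg),
\end{equation}
and $(\Xi_N,\Xi_N')\simeq(\Xi_N^*,(\Xi_N^*)')$ at the point $\sqrt{1-\hat\alpha^2}$.
\end{theorem}

If $f$ is real analytic near $0$ and $\cM=\{0\}$, then $d(\alpha)\sim\fc\,\alpha^p$ for an even $p$. So (a) and (b) give the fluctuations for every such $f$, and in particular for every polynomial. It is suggested in \cite{BF} that for zero overlap the extreme eigenvalues of $J$ determine the fluctuations. By (b), their Tracy-Widom law appears precisely when $\cB$ falls off faster than quartically. For flatter $\cB$ there are new scales strictly between $N^{1/3}$ and $N^{1/2}$. The limits in (b) do not depend on $v$ or on the law of the entries.

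\begin{remark}
For the GOE, $f\in C^3$ and $p=2$, part (c) is the expansion of \cite[Theorem 1.1(b)]{BF}. Our first term collects their two terms that are linear in the resolvent. The contribution of $\Xi_N'^2$ to $V_N$ appears in their general minimax lemma, but is missing from the matrix displayed in the arXiv version of their theorem. It is needed: for quadratic $f$, where $L_N$ is a multiple of an outlier eigenvalue, it cancels the other $\Xi_N'^2$ term in \eqref{eq:second}.
\end{remark}

For a closed set $\mathcal R\subset[0,1]$ and $g:\mathcal R\to\R$, the maximum on the ball is
\[
\tilde L_N=\sup_{|m|\in\mathcal R}\{\beta H_N(m)+Nf(v\cdot m)+Ng(|m|)\}.
\]
Let $\tilde\cB(\alpha,r)=f(r\alpha)+g(r)+2br^2x$, $\tilde\cB^*=\sup\tilde\cB$ and $\tilde\Delta_N=\tilde L_N-N\tilde\cB^*$.

\begin{theorem}[Maximum on ball]\label{thm:ball}
\textbf{(a)} For $f,g$ bounded above, Theorem \ref{thm:all} holds for $\tilde L_N$ if in $\mathcal L_N$ we replace $\cB$ by $\tilde\cB$ and $b$ by $br^2$, and take the supremum also over $r\in\mathcal R$.

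\textbf{(b)} For continuous $f,g$ we have $N^{-1/2}\tilde\Delta_N\simeq b\max r^2Z_N^*(\alpha)$, where the maximum is over the maximizers $(\alpha,r)$ of $\tilde\cB$.

\textbf{(c)} If in addition $(0,\hat r)$ is the only maximizer and $\hat r>0$, then Theorem \ref{thm:sphere}(b) holds for $\tilde\Delta_N$, with $b\hat r^2$ in place of $b$ and $d(\alpha)=\tilde\cB^*-\max_{r,\pm}\tilde\cB(\pm\alpha,r)$.
\end{theorem}

\subsection{Fluctuations across the transition}
Apart from \cite{BF}, earlier results on these fluctuations concern linear and quadratic spikes. For a fixed external field, Gaussian fluctuations were proved by Chen and Sen \cite{CS}. The crossover at fields of size $N^{-1/6}$ was predicted by Fyodorov and Le Doussal \cite{FL}. Kivimae \cite{Ki} proved it with the stochastic Airy operator, and also allowed a critical quadratic term. Landon and Sosoe \cite{LS} and Baik, Collins-Woodfin, Le Doussal and Wu \cite{BCLW} treat positive temperature.

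For a quadratic spike $L_N/N$ is the top eigenvalue of a rank-one deformation, which undergoes the BBP transition \cite{BBP}. The critical law for the GOE is due to Bloemendal and Vir\'ag \cite{BV}, and $\cE$ is the Legendre transform of their process. Bykhovskaya, Gorin and Sodin \cite{BGS} give another description, aimed at inference that is uniform in the spike strength. Non-universality of outliers was found in \cite{CDF}. Knowles and Yin \cite{KY} treat Wigner matrices and arbitrary $v$ outside the critical window, and the shift $\gamma_N$ appears in their work. Kwak \cite{Kw} recently proved edge convergence to the stochastic Airy operator from any starting vector, without a rate but under weaker moment assumptions than ours. Quantitative edge couplings for Gaussian ensembles are given there and in \cite{LP}. Central limit theorems for spectral measures are derived from the tridiagonal model in \cite{Tr}.

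For a general $f$ the relevant overlap can lie anywhere between $0$ and $1$, and different scales can compete. What we add is one approximation that holds on all these scales simultaneously, and the limit laws that follow from it.

\subsection{Sketch of proof}
As in \cite{BF} we first fix the overlap. With the centered \emph{profile}
\begin{equation}
E_N(\alpha)=\max\{\sigma^TM\sigma:|\sigma|=1,\ \sigma\cdot v=\alpha\}-2x
\end{equation}
we have $L_N=N\sup_\alpha\{\cB(\alpha)+bE_N(\alpha)\}$. The profile fluctuates on the scale
\[
\rho_N(\alpha)=N^{-2/3}+|\alpha|N^{-1/2}.
\]
For the GOE we couple $E_N$ with $\cU_N$ up to an error $N^{-c}\rho_N$, for all $\alpha$ at once. For $\alpha$ of order $N^{-1/6}$ the tridiagonal model is a discretization of $Q$. For larger $\alpha$ the profile is a power series in $x$ whose coefficients are the tridiagonal entries. We take these entries to be the \emph{Laguerre coefficients} of $dB$, rather than increments of $B$. Then the power series is exactly a time change of $\cZ$, while the partial sums of the entries still follow $B$.

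For Wigner matrices we use a Green function comparison in the spirit of \cite{EYY,KY}. After the first terms of the expansion of the resolvent in $y$ are subtracted, the remainder is universal for every $v$ and asymptotically independent of $(\xi_0,\xi_1)$. Finally, a Cameron-Martin shift that acts on all scales turns the coupling into a bound on the Kolmogorov distance.

\subsection{Organization}
Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:red} expresses the profile through the resolvent and through deformed eigenvalues. Section \ref{sec:limit} studies $\cA$. Sections \ref{sec:goe} and \ref{sec:wigner} construct the coupling for Gaussian and general disorder. The theorems are derived in Section \ref{sec:fluct}, and Section \ref{sec:ex} gives examples.

\subsection{Notation}
We set $q=\alpha^2$, $h=N^{-1/3}$, $S=N^\delta$ and $R=S^7$. The absolute constant $\delta>0$ is so small that every power of $S$ occurring below is at most $N^{1/100}$. We assume $N$ is large. Since $E_N$ is even we take $\alpha\ge0$. Note that $q/2\le1-x\le q$.

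We write $X\prec Y$ or $X=O_\prec(Y)$ if $\PP(|X|>N^\eps Y)\le N^{-A}$ for all $\eps,A>0$ and large $N$. Such bounds hold simultaneously in $\alpha$, in spectral parameters and in test vectors $\sigma,\phi$. We discard events of probability $O(N^{-A})$ for all $A$ without comment. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, and $\|\cdot\|$ is the $L^2$ norm of a function or the operator norm of a matrix.

\section{Random matrix preliminaries}\label{sec:prelim}

Let $G(z)=(z-M)^{-1}$ and write $z=y+1/y$ with $|y|<1$. Then $y$ is the Stieltjes transform of the semicircle law on $[-2,2]$, and $|\im y|/|\im z|=|y|^2/(1-|y|^2)$.

\begin{lemma}\label{lem:local}
(a) \cite[Theorem 2.2]{EYY} The quantities $\lambda_1(M)-2$, $\lambda_2(M)-2$ and $\lambda_N(M)+2$ are $O_\prec(h^2)$.

(b) \cite[Theorems 2.2 and 2.3]{KY} Let $u,u'$ be deterministic unit vectors, $|\re z|\le10$ and $0<\eta=\im z\le10$. Then
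\[
u^TG(z)u'-y\,u\cdot u'\prec\sqrt{\frac{|\im y|}{N\eta}}+\frac1{N\eta},
\]
provided the right-hand side is at most $N^{-1/5}$. If $|\re z|\ge2+N^{-2/3+\eps}$ for a fixed $\eps>0$, then the proviso and the last term can be dropped.
\end{lemma}

Let $\mathcal Y$ be the union of the disc $|y|\le1/3$ and the discs with center $x\in[1/4,1-hS/4]$ and radius $(1-x)/20$. Lemma \ref{lem:local}, together with the maximum principle in the first disc, gives
\begin{equation}\label{eq:Y}
u^TGu'-y\,u\cdot u'\prec|y|^2\big(N(1-|y|)\big)^{-1/2}\qquad\text{for }y\in\mathcal Y.
\end{equation}
Since $G=y+y^2M+y^3(M^2-1)+\cdots$, Cauchy's estimates yield
\begin{equation}\label{eq:cauchy}
u^TMu',\ u^T(M^2-1)u'\prec N^{-1/2},\qquad \Xi_N^{(k)}(x)\prec(1-x)^{-1/2-k}\quad(0\le x\le1-hS/4).
\end{equation}

\begin{lemma}[\cite{DE}]\label{lem:tri}
Every real symmetric matrix $M$ is conjugate, by an orthogonal map sending $v$ to the first basis vector, to a tridiagonal matrix $(T_{kl})_{0\le k,l<N}$ with $T_{k,k+1}\ge0$. For the GOE its entries are independent up to symmetry, with $T_{kk}\sim\mathcal N(0,2/N)$ and $\sqrt N\,T_{k,k+1}\sim\chi_{N-1-k}$.
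\end{lemma}

\begin{lemma}\label{lem:strassen}
There is a constant $C$ with the following property. Let $X,X'$ be random vectors in $\R^n$. Suppose $|\E\Phi(X)-\E\Phi(X')|\le\eps'$ for all smooth $\Phi$ whose partial derivatives of order $r\le4$ are bounded by $(C/\eps)^r$. Then there is a coupling with $\PP(\|X-X'\|_\infty>2\eps)\le\eps'$.
\end{lemma}

\begin{proof}
For closed $A$, convolve the indicator of its $\eps$-neighborhood $A^\eps$ in the sup norm with a product mollifier supported in $[-\eps,\eps]^n$. This gives $\PP(X\in A)\le\PP(X'\in A^{2\eps})+\eps'$. By Strassen's theorem \cite{St} these inequalities imply that the coupling exists.
\end{proof}

\section{Reduction to spectral quantities}\label{sec:red}

For $q\ge hS$ the profile can be read off from the resolvent. The Lagrange identity in the next proof is that of \cite[Lemma 3.1]{BF}.

\begin{lemma}\label{lem:expand}
For $q\ge hS$,
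\[
E_N(\alpha)=\frac{Z_N(\alpha)}{\sqrt N}-\frac{V_N(\alpha)}N+O_\prec(N^{-3/2}q^{-5/2})=\frac{Z_N(\alpha)}{\sqrt N}+O_\prec\Big(\frac1{Nq}\Big).
\]
\end{lemma}

\begin{proof}
The case $x=0$ is trivial, so let $x>0$. For $l>\lambda_1(M)$ and a unit $\sigma$ with $\sigma\cdot v=\alpha$, Cauchy-Schwarz gives $\sigma^TM\sigma\le l-q/v^TG(l)v$. At a critical point $l$ of the right-hand side, the vector $G(l)v/|G(l)v|$ has overlap $\alpha$ and gives equality. Put $l=y+1/y$ and $\Theta(y)=\Xi_N(y)/(\sqrt N+y\Xi_N(y))$. Then
\begin{equation}\label{eq:lagr}
l-\frac q{v^TG(l)v}-2x=\frac{(y-x)^2}y+q\Theta(y),
\end{equation}
and the critical point equation is $y=x(1+q\Theta'(y))^{-1/2}$.

Let $\eps_1=(Nq)^{-1/2}\le qS^{-3/2}$. On the interval $|y-x|\le xq/4$ we have $l>\lambda_1(M)$, and $\Theta^{(k)}\prec\eps_1q^{-k}$ by \eqref{eq:cauchy}. The intermediate value theorem gives a critical point in this interval, and it satisfies $y-x=-\frac12xq\Theta'(x)+O_\prec(x\eps_1^2/q)$. Inserting it in \eqref{eq:lagr},
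\[
E_N(\alpha)=q\Theta(x)-\tfrac14xq^2\Theta'(x)^2+O_\prec(\eps_1^3/q).
\]
Finally $\Theta=\Xi_N/\sqrt N-x\Xi_N^2/N+O_\prec(\eps_1^3)$ and $\Theta'=\Xi_N'/\sqrt N+O_\prec(\eps_1^2/q)$ at $x$.
\end{proof}

For smaller $q$ we use convex duality. With $q=ht$ and $0\le t\le1/h$ define
\begin{equation}\label{eq:EN}
\cE_N(t)=h^{-2}\big(E_N(\alpha)+2x-2+q\big)=h^{-2}E_N(\alpha)-t^2/4+O(ht^3).
\end{equation}
The function $\cE_N$ is concave and continuous. Indeed, by Lemma \ref{lem:tri}, $E_N+2x$ is the maximum of the concave function $\sum_k(T_{kk}p_k+2T_{k,k+1}\sqrt{p_kp_{k+1}})$ over probability vectors with $p_0=q$. Its Legendre transform is a deformed eigenvalue:
\begin{equation}
\Lambda_N(w):=\max_t\{\cE_N(t)+wt\}=h^{-2}\big(\lambda_1(M+(1+hw)vv^T)-2\big).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\cE_1,\cE_2$ be continuous concave functions on closed intervals containing $[0,S+1]$, with finite $\Lambda_i(w)=\sup_t\{\cE_i(t)+wt\}$. Let $w_0\ge\Lambda_2(0)-\cE_2(S+1)+2$. If $|\Lambda_1-\Lambda_2|\le\eps\le1$ on $(-\infty,w_0]$, then $|\cE_1-\cE_2|\le\eps$ on $[0,S]$.
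\end{lemma}

\begin{proof}
For $t\le S$ we have $\Lambda_2(w_0)-w_0t\ge\cE_2(S+1)+w_0\ge\Lambda_2(0)+2$. Hence $\Lambda_i(w_0)-w_0t\ge\Lambda_i(0)$ for both $i$. By convexity, the infimum in $\cE_i(t)=\inf_w\{\Lambda_i(w)-wt\}$ can be restricted to $w\le w_0$.
\end{proof}

\section{The limiting process}\label{sec:limit}

\subsection{Pathwise estimates}
Let $Y(0)=0$, and let $\operatorname{osc}(s)$ be the oscillation of $Y$ on the interval $I_j=[j\ell,(j+1)\ell]$ containing $s$. For absolutely continuous $F$ with $F$, $F'$, $FY$ and $F'Y$ integrable,
\begin{equation}\label{eq:parts}
\Big|\int_0^\infty F'Y\,ds\Big|\le\int_0^\infty\operatorname{osc}(s)\Big(\frac{|F|}\ell+2|F'|\Big)ds .
\end{equation}
To see this, assume by a cutoff that $F$ has compact support. Subtract $Y(j\ell)$ from $Y$ on $I_j$, sum by parts, and use $\sup_{I_j}|F|\le\int_{I_j}(|F|/\ell+|F'|)$.

Define
\[
K=1+\sup_{0\le s<s'}\frac{|B(s')-B(s)|}{(s'-s)^{1/3}(1+s')^{1/2}} .
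\]
The H\"older-$\frac13$ seminorm of $B$ on $[0,2^n]$ is distributed as $2^{n/6}$ times that on $[0,1]$, which has Gaussian tails. By a union bound $K$ has Gaussian tails, so we may assume $K\le\log N$. For $\ell\le1$, \eqref{eq:parts} gives
\begin{equation}\label{eq:dB}
\Big|\int F\,dB\Big|\le4K\ell^{1/3}\int_0^\infty\sqrt{1+s}\,\Big(\frac{|F|}\ell+|F'|\Big)ds .
\end{equation}

\begin{lemma}\label{lem:A}
The following hold for every path $B$ with $K<\infty$.

(a) $Q(\phi)\le-\frac12\int(\phi'^2+s\phi^2)\,ds+CK^6\|\phi\|^2$.

(b) $\cE$ is concave and continuous on $[0,\infty)$, $|\cA(t)-\cZ(t)|\le CK^6$, and $|\cZ(t)|\le CK(t^{1/6}+t^{2/3})$.

(c) If $\|\phi\|=1$, $\phi(0)^2=t$ and $Q(\phi)\ge\cE(t)-1$, then $\int_0^{CK^9/(1+t)}\phi^2\ge\frac12$.
\end{lemma}

\begin{proof}
Let $\|\phi\|=1$ and $P=\int s\phi^2$. By \eqref{eq:dB}, $2|\int\phi^2dB|\le16K\ell^{1/3}\sqrt{1+P}(\ell^{-1}+\|\phi'\|)$. Taking $\ell=(32K)^{-3}$ gives
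\begin{equation}\label{eq:formbound}
2\Big|\int\phi^2dB\Big|\le\tfrac12(\|\phi'\|^2+P)+CK^6,
\end{equation}
which proves (a). The bound on $\cZ(t)=2t^2\int e^{-ts}B(s)\,ds$ follows from $|B(s)|\le K(s^{1/3}+s^{5/6})$.

Let $t\ge t_0:=C_1K^3$ with $C_1$ large, and let $\phi(0)=\sqrt t$. Put $\phi_t=\sqrt t\,e^{-ts/2}$, $\psi=\phi-\phi_t$ and $\|\psi\|_t^2=\|\psi'\|^2+\frac{t^2}4\|\psi\|^2$. Since $\phi_t''=\frac{t^2}4\phi_t$ and $\psi(0)=0$,
\[
Q(\phi)+t^2/4=\cZ(t)-\|\psi\|_t^2-P+2\int(\phi^2-\phi_t^2)\,dB .
\]
We have $\phi^2-\phi_t^2=\psi(\phi+\phi_t)$ and $(\phi^2-\phi_t^2)'=2\phi\psi'-t\psi\phi_t$. So \eqref{eq:dB} with $\ell=1/t$ bounds the last term by
\[
CKt^{-1/3}\sqrt{1+P}\,\|\psi\|_t\le\tfrac12(\|\psi\|_t^2+1+P).
\]
Thus $Q(\phi)+t^2/4\le\cZ(t)+\frac12-\frac12\|\psi\|_t^2$. The choice $\phi=\phi_t$ gives $\cA(t)\ge\cZ(t)-1/t$. Hence $|\cA(t)-\cZ(t)|\le1$. A function as in (c) has $\|\psi\|\le5/t$, and therefore has half of its mass in $[0,2/t]$.

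For $t\le t_0$ there is an admissible $\phi$ with $\|\phi'\|^2+P\le C(1+t^2)$. So \eqref{eq:formbound} gives $|\cE(t)|\le CK^6$, and a function as in (c) satisfies $\|\phi'\|^2+P\le CK^6$. This completes the bounds in (b) and, by Markov's inequality, (c).

Concavity holds because $\|\phi'\|^2$ is a convex functional of $\phi^2$, while the other terms and the constraints are linear in $\phi^2$. For continuity it remains to check that $\limsup_{t\downarrow0}\cE(t)\le\cE(0)$. Subtract $\phi(0)e^{-s}$ from a near-maximizer. By \eqref{eq:dB} with $\ell=1$ this changes $Q$ and the norm by at most $C(K)\sqrt t$.
\end{proof}

We write $\Lambda(w)=\sup_t\{\cE(t)+wt\}=\sup_{\|\phi\|=1}\{Q(\phi)+w\phi(0)^2\}$.

\begin{lemma}\label{lem:small}
If $K\le\log N$ and $|\Lambda_N(w)-\Lambda(w)|\le CS^{-2}$ for all $w\le S^3$, then $|E_N-\cU_N|\le C'S^{-2}h^2$ for $q\le hS$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A}, $|\cE|\le CS^2$ on $[0,4S]$ and $\Lambda(0)\le CK^6$. Lemma \ref{lem:dual} with $w_0=S^3$ and \eqref{eq:EN} give $h^{-2}E_N(\alpha)=\cA(q/h)+O(S^{-2})$. Now $t_N=(q/h)(1+O(q))$, so concavity gives $|\cE(t_N)-\cE(q/h)|\le CS^2q$. Hence $\cA(q/h)=h^{-2}\cU_N(\alpha)+O(hS^3)$.
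\end{proof}

\subsection{Laguerre coefficients}
Let $a=4/h$ and let $\mathrm L_j$ be the Laguerre polynomials. The functions $\ell_j(s)=(-1)^j\sqrt{2a}\,e^{-as}\mathrm L_j(2as)$ are orthonormal in $L^2(0,\infty)$. From now on we take $g_j=\int\ell_j\,dB$. These are independent standard Gaussians.

\begin{lemma}\label{lem:lag}
For $\alpha\neq0$,
\begin{equation}\label{eq:series}
\frac{1+x}2h^2\cZ(t_N)=\sqrt{\frac2N}\;q\sum_{j\ge0}g_jx^j .
\end{equation}
Moreover $\sqrt{h/2}\sum_{j<n}g_j-B(nh/2)$ is a centered Gaussian with variance at most $Chn^{1/3}$.
\end{lemma}

\begin{proof}
The generating function of the Laguerre polynomials gives $\sum_j\ell_j(s)x^j=\frac{\sqrt{2a}}{1+x}e^{-t_Ns}$, and \eqref{eq:series} follows. The Laplace transform of $\ell_j$ is $\sqrt{2a}\,(a-p)^j/(a+p)^{j+1}$. So the transform of $\sqrt{h/2}\sum_{j<n}\ell_j$ at $p=iau$ is $(1-e^{-2in\arctan u})/p$. That of the indicator of $[0,nh/2]$ is $(1-e^{-2inu})/p$. By Plancherel's theorem the variance is at most $Ch\int\min(1,n^2u^6)u^{-2}du\le Chn^{1/3}$.
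\end{proof}

\section{Gaussian disorder}\label{sec:goe}

\begin{proposition}\label{prop:goe}
The GOE can be coupled with $B$ so that, with probability at least $1-CN^{-1/20}$:

(a) $|E_N(\alpha)-\cU_N(\alpha)|\le S^{-1/3}\rho_N(\alpha)$ for all $\alpha$;

(b) $|\Lambda_N(w)-\Lambda(w)|\le CS^{-2}$ for all $w\le S^3$;

(c) $|\xi_j-\sqrt2g_j|\le CN^{-1/20}$ for $j=0,1$.
\end{proposition}

\subsection{The coupling}
We work with the matrix $T$ of Lemma \ref{lem:tri}, and extend vectors and matrices by zero to $\ell^2(\mathbb N_0)$. Let $m_k=\E T_{k,k+1}$, $\tilde T=T-\E T$, $\nu_{2k}=\tilde T_{kk}$ and $\nu_{2k+1}=2\tilde T_{k,k+1}$. From $n-1\le(\E\chi_n)^2\le n$ we get, for $k\le N-2$,
\begin{equation}\label{eq:mean}
-\frac{2(k+2)}N\le2(m_k-1)\le-\frac{k+1}N,\qquad 2(m_k-1)=-\frac kN+O\Big(\frac1N\Big)\ \text{ if }k\le N^{2/5}.
\end{equation}

Take $\sqrt N\nu_{2k}=\sqrt2g_{2k}$. For odd indices write $\chi_n^2=n+\sqrt{2n}X_n$, so that $|\chi_n-\sqrt n-X_n/\sqrt2|\le X_n^2/\sqrt n$. The variable $X_n$ is a standardized i.i.d.\ sum. By the $L^1$ Berry-Esseen theorem \cite{Es}, its quantile coupling with a standard Gaussian has mean error $O(n^{-1/2})$. We couple $\nu_{2k+1}$ with $g_{2k+1}$ in this way. By Markov's inequality,
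\begin{equation}\label{eq:event}
\sum_{j\le N^{2/5}}|\sqrt N\nu_j-\sqrt2g_j|\le N^{-1/20}
\end{equation}
with probability at least $1-CN^{-1/20}$. We work on this event. Since $\xi_0=\sqrt N\nu_0$ and $\xi_1=\sqrt N(T_{00}^2+T_{01}^2-1)=\sqrt N\nu_1+O_\prec(N^{-1/2})$, part (c) follows.

Write $(\nabla\sigma)_k=\sigma_{k+1}-\sigma_k$. For all $\sigma,\sigma'\in\ell^2$ and $\ell\ge1$,
\begin{equation}\label{eq:discrete}
\sigma^T\tilde T\sigma'\prec\sqrt{\ell/N}\,\big(\ell^{-1}|\sigma||\sigma'|+|\sigma||\nabla\sigma'|+|\sigma'||\nabla\sigma|\big).
\end{equation}
Indeed, the left side is $\sum_j\nu_jF_j$ with $F_{2k}=\sigma_k\sigma_k'$ and $F_{2k+1}=\frac12(\sigma_k\sigma'_{k+1}+\sigma'_k\sigma_{k+1})$. The $\sqrt N\nu_j$ are independent, centered and uniformly sub-Gaussian, so all sums of $n$ consecutive $\nu_j$ are $O_\prec(\sqrt{n/N})$. Now apply \eqref{eq:parts} to $Y(s)=\sum_{j<s}\nu_j$ and the linear interpolation of $(F_j)$.

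Let $T_0$ be the matrix with ones next to the diagonal and zeros elsewhere. Then $\sigma^TT_0\sigma=2|\sigma|^2-\sigma_0^2-|\nabla\sigma|^2$.

\subsection{Overlaps with $q\ge hS$}
By continuity assume $x>0$. Let $\hat\sigma_k=\alpha x^k$. This is a unit vector with $\hat\sigma^TT_0\hat\sigma=2x$ and $|\nabla\hat\sigma|\le q$. The maximizer $\sigma$ in $E_N(\alpha)$ can be taken non-negative, and then $\sigma^T(\E T)\sigma\le\sigma^TT_0\sigma$. Put $\psi=\sigma-\hat\sigma$ and $l=x+1/x$. Since $\psi_0=0$ and $(l-T_0)\hat\sigma$ vanishes outside the coordinate $0$,
\[
\sigma^TT_0\sigma=2x-\psi^T(l-T_0)\psi\le2x-|\nabla\psi|^2-\tfrac14q^2|\psi|^2 .
\]
By \eqref{eq:discrete} with $\ell=1/q$,
\[
\sigma^T\tilde T\sigma-\hat\sigma^T\tilde T\hat\sigma=\psi^T\tilde T(\sigma+\hat\sigma)\prec(Nq)^{-1/2}(q|\psi|+|\nabla\psi|).
\]
Together these give $E_N(\alpha)\le\hat\sigma^T\tilde T\hat\sigma+O_\prec(1/(Nq))$. For the matching lower bound use $\hat\sigma$ as a test vector, with its exponentially small mass beyond $N-1$ moved to the last coordinate, and apply \eqref{eq:mean}.

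Next, $\hat\sigma^T\tilde T\hat\sigma=q\sum_j\nu_jx^j$, and the terms with $j>N^{2/5}$ are negligible because $x^j\le e^{-hj/2}$. By \eqref{eq:event}, \eqref{eq:series} and Lemma \ref{lem:A}(b),
\[
E_N(\alpha)-\cU_N(\alpha)\prec qN^{-1/2-1/20}+h^2 .
\]
As $\rho_N\ge h^2S^{1/2}$ in this range, (a) holds for $q\ge hS$. For $q\le hS$ it follows from (b) and Lemma \ref{lem:small}.

\subsection{The deformed eigenvalue}
It remains to prove (b). We have $\Lambda_N(w)=\max_{|\sigma|=1}\{Q_N(\sigma)+w\sigma_0^2/h\}$, where
\[
Q_N(\sigma)=-h^{-2}|\nabla\sigma|^2+h^{-2}\sigma^T(T-T_0)\sigma .
\]
Let $\sigma\ge0$. By \eqref{eq:mean} and \eqref{eq:discrete} with $\ell=1/h$,
\begin{equation}\label{eq:QN}
Q_N(\sigma)\le-\tfrac12h^{-2}|\nabla\sigma|^2-\sum_kh(k+1)\sigma_k\sigma_{k+1}+S^{1/2}|\sigma|^2 .
\end{equation}
If $\sigma_k=0$ for $kh\le S$, then the sum is at least $S(|\sigma|^2-\frac12|\nabla\sigma|^2)$, so $Q_N(\sigma)\le-\frac S3|\sigma|^2$. Likewise $Q(\phi)\le-\frac S3\|\phi\|^2$ if $\phi$ vanishes on $[0,S]$, by Lemma \ref{lem:A}(a).

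Let $\Lambda^S,\Lambda_N^S$ be the suprema restricted to $\phi$ supported in $[0,2S]$ and to $\sigma$ supported in $kh\le2S$. Choose $\chi_1^2+\chi_2^2=1$ with $\chi_i\ge0$, $\chi_1=1$ on $[0,S]$, $\chi_1=0$ on $[2S,\infty)$ and $|\chi_i'|\le C/S$. We have the localization formula $Q(\phi)=\sum_i(Q(\chi_i\phi)+\|\chi_i'\phi\|^2)$. It holds for $Q_N$ as well, with error term $h^{-2}\sum_{i,k}T_{k,k+1}\sigma_k\sigma_{k+1}(\chi_i(kh+h)-\chi_i(kh))^2$. Therefore
\begin{equation}\label{eq:ims}
\Lambda\le\max(\Lambda^S,-S/3)+CS^{-2},\qquad\Lambda_N\le\max(\Lambda_N^S,-S/3)+CS^{-2}.
\end{equation}

Now let $\phi$ be supported in $[0,3S]$ and put $\sigma_k=\sqrt h\,\phi(kh)$. Then $\sigma_0^2/h=\phi(0)^2$ and $\big||\sigma|^2-\|\phi\|^2\big|\le2h\|\phi\|\|\phi'\|$. Also $h^{-1}|\nabla\sigma|\le\|\phi'\|$, with equality if $\phi$ is the linear interpolation of its samples. Define
\[
Y(s)=2B(s)-s^2/2,\qquad Y_N(s)=h^{-1}\sum_{kh\le s}(T_{kk}+2T_{k,k+1}-2).
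\]
By \eqref{eq:mean}, \eqref{eq:event} and Lemma \ref{lem:lag}, $\sup_{[0,3S]}|Y_N-Y|\prec N^{-1/10}$. Since $T_{k,k+1}-1\prec N^{-1/2}$ in this range, replacing $\sigma_k\sigma_{k+1}$ by $\sigma_k^2$ gives
\begin{align*}
h^{-2}\sigma^T(T-T_0)\sigma&=-\int(\phi^2)'Y_N\,ds+O_\prec(N^{-1/6}|\sigma|\|\phi'\|)\\
&=-\int s\phi^2ds+2\int\phi^2dB+O_\prec\big(N^{-1/10}(\|\phi\|+|\sigma|)\|\phi'\|\big).
\end{align*}

Let $w\le S^3$. Since $\Lambda(w)\ge\cE(0)\ge-S^{1/2}$, \eqref{eq:ims} gives $\Lambda\le\Lambda^S+CS^{-2}$. By Lemma \ref{lem:A}(a) and $\phi(0)^2\le2\|\phi\|\|\phi'\|$, near-maximizers for $\Lambda^S(w)$ have $\|\phi'\|\le CS^3$, and $|\Lambda^S(w)|\le CS^6$. Sampling such a function and normalizing shows that $\Lambda_N\ge\Lambda-CS^{-2}$. In particular $\Lambda_N\ge-2S^{1/2}$, so $\Lambda_N\le\Lambda_N^S+CS^{-2}$. By \eqref{eq:QN} and $\sigma_0^2\le2|\sigma||\nabla\sigma|$, the maximizer for $\Lambda_N^S(w)$ has $h^{-1}|\nabla\sigma|\le CS^3$, and $|\Lambda_N^S(w)|\le CS^6$. Interpolating it linearly shows that $\Lambda\ge\Lambda_N-CS^{-2}$. This proves Proposition \ref{prop:goe}.\qed

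\section{General disorder}\label{sec:wigner}

Write $\xi=(\xi_0,\xi_1)$. We denote by $W$ a GOE matrix normalized like $M$, and mark quantities built from it with a superscript.

\begin{proposition}\label{prop:coupling}
There is an absolute $c>0$ with the following property. For every Wigner matrix and every $v$, one can couple $M$, $B$ and a copy $\xi'$ of $\xi$ that is independent of $B$, so that with probability at least $1-CN^{-c}$
\begin{equation}\label{eq:coupling}
\big|E_N(\alpha)-\cU_N(\alpha)-N^{-1/2}\alpha^2P_N(x)\big|\le N^{-c}\rho_N(\alpha)\qquad\text{for all }\alpha,
\end{equation}
where $P_N(x)=(\xi_0'-\sqrt2g_0)+(\xi_1'-\sqrt2g_1)x+\gamma_Nx^2$.
\end{proposition}

\subsection{Comparison of resolvents}
We use two sets of spectral parameters, regarded as disjoint, each with its own control parameter:
\begin{align*}
\cD_1&=\{y+1/y:\ y\in\mathcal Y,\ |y|\ge1/5\},&\Psi&=(N(1-|y|))^{-1/2},\\
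\cD_2&=\{2+h^2\zeta:\ |\re\zeta|\le3R,\ R^{-2}/3\le\im\zeta\le3R\},&\Psi&=hR^2 .
\end{align*}
In both cases $N^{-1/2}\le\Psi\le hR^2$. Let $W$ be independent of $M$. For $s\in[0,1]$ the matrix $M_s=sM+\sqrt{1-s^2}\,W$ is again a normalized Wigner matrix, and in this subsection $G=(z-M_s)^{-1}$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:iso}
u^TGu'-y\,u\cdot u'\prec\Psi\qquad\text{on }\cD_1\cup\cD_2 .
\end{equation}
Let $\kappa_{ij}=\E[M_{ij}^3]1_{i\ne j}$. The matrix $\kappa$ has norm $O(N^{-1/2})$, and its rows have length $O(N^{-1})$. Define
\[
X_s(u,z)=\Psi^{-1}\Big(u^TGu-y-y^2u^TM_su-y^3u^T(M_s^2-1)u-s^3y^4u^T\kappa u\Big),
\]
and let $\bar X_s(z)$ be its average over the basis vectors $u=e_1,\dots,e_N$.

\begin{lemma}\label{lem:comp}
Let $\mathbf X_s\in\R^n$ consist of real and imaginary parts of variables $X_s(v,z)$ and $\bar X_s(z)$ with $z\in\cD_1\cup\cD_2$ and $|\im z|\ge N^{-10}$. If the partial derivatives of $\Phi$ of orders $1$ to $4$ are bounded by $1$, then
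\[
|\E\Phi(\mathbf X_1,\xi)-\E\Phi(\mathbf X_0,\xi)|\le Cn^4R^5N^{-1/6}.
\]
\end{lemma}

Here $\xi$ is built from $M$ in both terms, so it is independent of $\mathbf X_0$.

\begin{proof}
All quantities below are bounded by powers of $N+\|M\|+\|W\|$, so bounds with $\prec$ pass to expectations. The chain rule produces $O(n^4)$ terms, and we bound each by $O_\prec(R^4N^{-1/6})$. Bounds for $X=X_s(u,z)$ that are uniform in $u$ are inherited by $\bar X_s$.

\emph{Derivatives.} Let $\partial=\partial_{ij}$ be the derivative in the entry $(i,j)$ of $M_s$, and let $\tilde\partial$ be the derivative in the entry $(i,j)$ of $M$ inside $\xi$. We have $\partial X=(2-\delta_{ij})D_{ij}$, where
\[
D=\Psi^{-1}\big(Guu^TG-y^2uu^T-y^3(uu^TM_s+M_suu^T)\big).
\]
By \eqref{eq:iso} and \eqref{eq:cauchy}, $a^TDa'\prec1$ for deterministic unit vectors $a,a'$. Put
\[
\omega=|u_i|+|u_j|+\Psi,\qquad\mu=\sqrt N|v_iv_j|+|v_i|+|v_j|,\qquad\mu'=\sqrt N(v_i^2+v_j^2).
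\]
With $\mathsf A=\partial M_s$ we have $\partial^ru^TGu=r!\,u^TG(\mathsf AG)^ru$. Insert \eqref{eq:iso} in each factor. For $r=1,2$ the leading terms cancel against the subtracted polynomial, and we obtain
\begin{gather*}
\partial X,\ \partial^2X\prec\omega,\qquad\partial^3X,\ \partial^4X\prec\sqrt N\omega^2,\qquad\tilde\partial\xi\prec\mu,\qquad\tilde\partial^2\xi=O(\mu'),\qquad\tilde\partial^3\xi=0,\\
\partial^3X=12\Psi^{-1}y^2(Gu)_i(Gu)_j+O_\prec(\omega^2)\quad\text{for }i\ne j .
\end{gather*}
By a resolvent expansion these bounds persist when $M_{ij}$ is moved by $O_\prec(N^{-1/2})$. Furthermore $\omega\le3$, $\mu,\mu'\le3\sqrt N$, and
\begin{equation}\label{eq:sums}
\sum_{i,j}(\omega^2+\mu^2)\le CN^{4/3}R^4,\qquad\sum_{i,j}\mu'=2N^{3/2}.
\end{equation}

\emph{Expansion.} We differentiate $\E\Phi(\mathbf X_s,\xi)$ in $s$, and use Gaussian integration by parts in $W_{ij}$ and the cumulant expansion in $M_{ij}$ (as in \cite{LyP}). The terms with $\partial^2\Phi$ cancel, leaving
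\[
\frac d{ds}\E\Phi=\E\partial_s\Phi+\sum_{i\le j}\E\Big[\frac{1+\delta_{ij}}N\tilde\partial\partial\Phi+\frac{\E[M_{ij}^3]}2(s\partial+\tilde\partial)^2\partial\Phi\Big]+\text{remainder}.
\]
Here $\partial_s$ acts on the explicit factor $s^3$. The remainder is controlled by $CN^{-2}\sum_{i,j}|(s\partial+\tilde\partial)^3\partial\Phi|$, with $M_{ij}$ moved by $O_\prec(N^{-1/2})$. Each of its terms contains a derivative of some $X$. So each is $O_\prec(\sqrt N(\omega^2+\mu^2)+\mu')$, where $\omega$ may belong to any of the coordinates involved. By \eqref{eq:sums} the remainder is $O_\prec(R^4N^{-1/6})$.

\emph{Third order.} All terms of $(s\partial+\tilde\partial)^2\partial\Phi$ are $O_\prec(\omega^2+\mu^2)$, and hence acceptable, except those with $\partial^3X$ or $\partial X\,\tilde\partial^2\xi_1$. For $i=j$ these two contribute $O_\prec(N^{-1/2}\Psi)$ and $O_\prec(N^{-1})$. For $i\ne j$ the second gives a bounded multiple of $\sqrt N\sum_iv_i^2\,e_i^TD\kappa e_i\prec N^{-1/2}$. The first gives, up to an acceptable error, a derivative of $\Phi$ times $3s^2y^2\Psi^{-1}(Gu)^T\kappa\,Gu$. Writing $Gu=yu+r$, \eqref{eq:iso} shows that
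\[
(Gu)^T\kappa\,Gu-y^2u^T\kappa u=2y\,r^T\kappa u+\sum_ir_i\,(r^T\kappa e_i)\prec\Psi N^{-1/2}+\Psi^2 .
\]
So this term cancels $\partial_s\Phi$ up to $O_\prec(\Psi)$.

\emph{Second order.} The terms $\tilde\partial\partial\Phi$ sum to expressions
\[
2N^{-1/2}\E[\mathcal F\,v^TDv]\qquad\text{and}\qquad4N^{-1/2}\E[\mathcal F\,v^TDMv],
\]
with $\mathcal F$ a second derivative of $\Phi$. The first is $O_\prec(N^{-1/2})$. In the second we use $sM=M_s-\sqrt{1-s^2}\,W$. Since $GM_s=zG-1$ and $zy-1=y^2$, we have $u^TGM_sv=y^2u\cdot v+O_\prec(\Psi)$. With \eqref{eq:cauchy} this gives $v^TDM_sv\prec1$.

For the part with $W$ we integrate by parts. Let $\hat\partial_{ij}$ be the derivative in the direction $e_ie_j^T+e_je_i^T$ of $M_s$. Then
\[
\E[\mathcal F\,v^TDWv]=\frac{\sqrt{1-s^2}}N\,\E\sum_{i,j}v_j\,\hat\partial_{ij}\big(\mathcal F\,(Dv)_i\big).
\]
When the derivative hits $\mathcal F$, we get at most $n$ terms of the form $N^{-1}\sum_i(Dv)_i(D'v)_i\prec1$, where $D'$ belongs to another coordinate. Otherwise we get
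\[
\Psi\sum_{i,j}v_j\hat\partial_{ij}(Dv)_i=(u^TGv)^2\Tr G-Ny^3(u\cdot v)^2+O_\prec(1+|Gu|^2+|Gv|^2)\prec N\Psi,
\]
because $|Gu|^2,|Gv|^2\prec N\Psi^2$ by \eqref{eq:iso}. Hence $\E[\mathcal F\,v^TDMv]\prec n/s$. It is also at most $\E|Dv||Mv|\prec\sqrt N$. After integration over $s$ the second order terms contribute $O_\prec(n^3N^{-1/2})$.
\end{proof}

\subsection{From resolvents to the profile}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Let $\cD_1'\subset\cD_1$ correspond to the circle $|y|=1/4$ and the interval $[1/4,1-hS/2]$. Let $\cD_2'\subset\cD_2$ correspond to $|\re\zeta|\le2R$ and $R^{-2}/2\le\im\zeta\le2R$. By \eqref{eq:iso} and Cauchy's estimate, $X_s$ and $\bar X_s$ are Lipschitz on these sets. The constant is $O_\prec(1)$ in $y$ on the circle and in $\log(1-y)$ on the interval, and $O_\prec(R^2)$ in $\zeta$. So they are determined up to $R^{-7}$ by their values on a net of $R^{O(1)}$ points, which we may move slightly off the real axis.

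Lemmas \ref{lem:comp} and \ref{lem:strassen} now give a coupling of $M$ with an independent pair $(W,\xi')$ such that, with probability at least $1-CN^{-1/7}$,
\begin{equation}\label{eq:close}
\|\xi-\xi'\|_\infty+|X_1(v,z)-X_0(v,z)|+|\bar X_1(z)-\bar X_0(z)|\le R^{-6}\qquad\text{on }\cD_1'\cup\cD_2'.
\end{equation}
Here $X_1$ is built from $M$ and $X_0$ from $W$. We couple $B$ with $W$ as in Proposition \ref{prop:goe}, conditionally independently of the rest given $W$. Then $\xi'$ is independent of $B$.

\emph{The range $q\ge hS$.} On $\cD_1'$, \eqref{eq:close} gives
\[
\big|\Xi_N(y)-\Xi_N^W(y)-(\xi_0'-\xi_0^W)-(\xi_1'-\xi_1^W)y-\gamma_Ny^2\big|\le CR^{-6}(1-|y|)^{-1/2}.
\]
This extends to $|y|\le1/4$ by the maximum principle. Lemma \ref{lem:expand} for $M$ and $W$, together with Proposition \ref{prop:goe}(a) and (c), now gives \eqref{eq:coupling} with $c=\delta/4$.

\emph{The range $q\le hS$.} Here $N^{-1/2}qP_N\prec hSN^{-1/2}$ is negligible. By Lemma \ref{lem:small} and Proposition \ref{prop:goe}(b) it suffices to show that
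\begin{equation}\label{eq:LL}
|\Lambda_N(w)-\Lambda_N^W(w)|\le1/R\qquad\text{for }w\le S^3 .
\end{equation}
Put $\theta=1+hw$. Both numbers lie in $[-R,R]$. The lower bound follows from interlacing and Lemma \ref{lem:local}(a). The upper bound holds because $\theta\,v^TG(2+h^2R)v<1$ by Lemma \ref{lem:local}(b).

For either matrix and $z=2+h^2\zeta$, let $\Gamma(\zeta)=h^{-1}v^TGv$ and $\tau(\zeta)=h^2\Tr G$. Let $\tilde\lambda_i$ be the eigenvalues of the matrix deformed by $\theta vv^T$, rescaled in the same way. By the determinant formula for rank-one perturbations,
\begin{equation}\label{eq:tau}
\tau_\theta(\zeta):=\sum_i\frac1{\zeta-\tilde\lambda_i}=\tau(\zeta)+\frac{\Gamma'(\zeta)}{\Gamma(\zeta)-(h\theta)^{-1}},
\end{equation}
where the fraction is $0$ if $\theta=0$. As $\Gamma$ is the Stieltjes transform of a positive measure, $|\Gamma'|\le|\im\Gamma|/\im\zeta$. So the fraction has modulus at most $1/\im\zeta$. By Lemma \ref{lem:local}(b), $|\im\Gamma(iR)|$ and $|\im\tau_\theta(iR)|$ are of order $R^{1/2}$.

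Let $|\re\zeta|\le R$ and $\im\zeta=R^{-2}$. Since $|\zeta-\lambda|\le3|iR-\lambda|$ for real $\lambda$,
\[
|\im\Gamma(\zeta)|\ge\tfrac19R^{-3}|\im\Gamma(iR)|\ge R^{-5/2}/C .
\]
By \eqref{eq:close} and \eqref{eq:cauchy}, $|\Gamma-\Gamma^W|+|\tau-\tau^W|\le R^{-3}$ on $\cD_2'$. Cauchy's estimate then gives $|\Gamma'-(\Gamma^W)'|\le2/R$ at $\zeta$. Inserting these bounds in \eqref{eq:tau},
\begin{equation}\label{eq:taudiff}
|\tau_\theta(\zeta)-\tau_\theta^W(\zeta)|\le CR^{3/2}.
\end{equation}
Suppose that $\Lambda_N(w)>\Lambda_N^W(w)+1/R$, and take $\zeta=\Lambda_N(w)+iR^{-2}$. Then $|\im\tau_\theta(\zeta)|\ge R^2$. On the other hand $|\zeta-\tilde\lambda_i^W|\ge1/R$ for all $i$, so $|iR-\tilde\lambda_i^W|\le3R^2|\zeta-\tilde\lambda_i^W|$. This gives $|\im\tau_\theta^W(\zeta)|\le9R|\im\tau_\theta^W(iR)|\le CR^{3/2}$, which contradicts \eqref{eq:taudiff}. Exchanging the two matrices proves \eqref{eq:LL}.
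\end{proof}

\subsection{The two non-universal coefficients}

\begin{lemma}\label{lem:xi}
We have $\E|\xi|^2\le C$. With $\eps=\|v\|_\infty^{1/4}$, one can couple $\xi$ and $\xi^W$ so that $\PP(\|\xi-\xi^W\|_\infty>2\eps)\le C\eps$.
\end{lemma}

\begin{proof}
The variables $\sqrt N(Mv)_j$ have bounded moments of each order, so the bound on $\tilde\partial\xi$ above holds in every $L^r$ with a constant in place of $N^\eps$. We have $\E\xi=(0,N^{-1/2})$, and the Efron-Stein inequality bounds the variances by $CN^{-1}\sum\mu^2\le C$.

Now replace the entries of $M$ by Gaussians one at a time. The first two moments match, so Taylor's formula gives
\[
|\E\Phi(\xi)-\E\Phi(\xi^W)|\le C\|\Phi\|_{C^3}N^{-3/2}\sum_{i,j}(\mu^3+\mu\mu')\le C\|\Phi\|_{C^3}\|v\|_\infty .
\]
Here we used $\sum\mu^2\le CN$, $\max\mu\le3\sqrt N\|v\|_\infty$ and $\sum\mu'^2\le4N^2\|v\|_\infty^2$. Now apply Lemma \ref{lem:strassen}.
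\end{proof}

\section{Fluctuations}\label{sec:fluct}

\subsection{Anti-concentration}
Let $c=\delta/4$ as in Proposition \ref{prop:coupling}. Call a Borel set $A\subset C[-1,1]$ \emph{increasing} if $F\in A$ and $F'\ge F$ imply $F'\in A$.

\begin{lemma}\label{lem:anti}
For increasing $A$ we have $\PP(\cU_N+3N^{-c}\rho_N\in A)\le\PP(\cU_N\in A)+CN^{-c/3}$.
\end{lemma}

\begin{proof}
Let $\ell=\log^{10}N$, and define $\varphi$ by $\varphi(0)=0$ and $\varphi'(s)=N^{-c/2}(s+h)^{-1/2}1_{s\le\ell}$. Replacing $B$ by $B+\varphi$ adds $2\int\phi^2\varphi'$ to $Q(\phi)$. If $K\le\log N$, then by Lemma \ref{lem:A}(c) this raises $\cA(t)$ by at least
\[
N^{-c/2}\Big(\frac\ell{1+t}+h\Big)^{-1/2}\ge N^{-c/2}\sqrt{\frac{1+t}{2\ell}}\qquad\text{for all }t\le4/h .
\]
Since $\rho_N\le Ch^2\sqrt{1+t_N}$, it raises $\cU_N$ by at least $3N^{-c}\rho_N$ everywhere. By the Cameron-Martin theorem, the total variation distance between $B$ and $B+\varphi$ is at most $\|\varphi'\|\le N^{-c/3}$.
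\end{proof}

\subsection{Derivation of the main results}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:ball}(a)]
Write $F\preceq F'$ if $\PP(F\in A)\le\PP(F'\in A)+C\|v\|_\infty^{c/3}$ for all increasing $A$, and recall that $\|v\|_\infty\ge N^{-1/2}$. For $\zeta\in\R^2$ let
\[
\mathcal V(\zeta)=\cU_N+N^{-1/2}\alpha^2\big(\zeta_0-\sqrt2g_0+(\zeta_1-\sqrt2g_1)x\big).
\]
Couple $\xi'$ with a copy $\xi''$ of $\xi^W$ as in Lemma \ref{lem:xi}, independently of $B$. With $\eps=\|v\|_\infty^{1/4}$,
\begin{align*}
E_N-\gamma_NN^{-1/2}\alpha^2x^2&\preceq\mathcal V(\xi')+N^{-c}\rho_N\preceq\mathcal V(\xi'')+4\eps N^{-1/2}\alpha^2+N^{-c}\rho_N\\
&\preceq E_N^W+4\eps N^{-1/2}\alpha^2+2N^{-c}\rho_N\preceq E_N^W+2N^{-c}\rho_N\\
&\preceq\cU_N+3N^{-c}\rho_N\preceq\cU_N .
\end{align*}
The first and third steps are Proposition \ref{prop:coupling} for $M$ and for $W$. The fourth holds because $W+4\eps N^{-1/2}vv^T$ is within $C\eps$ of $W$ in total variation. The last two are Proposition \ref{prop:goe}(a) and Lemma \ref{lem:anti}.

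The same chain with all error terms negated gives the reverse relation, since translates of increasing sets are increasing. The events $\{L_N>y\}$ and $\{\tilde L_N>y\}$ are increasing in $E_N$, because
\begin{equation}\label{eq:ball}
L_N=N\sup_\alpha\{\cB(\alpha)+bE_N(\alpha)\},\qquad\tilde L_N=N\sup_{\alpha,r}\{\tilde\cB(\alpha,r)+br^2E_N(\alpha)\}.
\end{equation}
This proves the bound. For the GOE we may take $\|v\|_\infty=N^{-1/2}$ by rotation invariance.
\end{proof}

From now on we use the coupling of Proposition \ref{prop:coupling}, and build $Z_N^*$ from $\xi'$ and the Laguerre coefficients $g_j$. This does not change its law. By \eqref{eq:coupling}, \eqref{eq:series} and Lemma \ref{lem:A}(b),
\begin{equation}\label{eq:macro}
\sup_\alpha|\sqrt NE_N(\alpha)-Z_N^*(\alpha)|\le CN^{-c}
\end{equation}
with probability tending to one.

\begin{proof}[Proof of Theorems \ref{thm:sphere}(a) and \ref{thm:ball}(b)]
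The law of $q\sum_jg_jx^j$ does not depend on $N$. By \eqref{eq:series} and Lemma \ref{lem:A}(b) this function is continuous and vanishes at $\alpha=0$. The coefficients of $P_N$ are tight by Lemma \ref{lem:xi}. So $Z_N^*$ is tight in $C[-1,1]$. Since $d$ is bounded below outside each neighborhood of $\cM$, \eqref{eq:macro} gives
\[
N^{-1/2}\Delta_N=\sup_\alpha\{bZ_N^*(\alpha)-\sqrt Nd(\alpha)\}+o_\PP(1)=b\max_\cM Z_N^*+o_\PP(1).
\]
The same argument applies on the ball. The last claim of Theorem \ref{thm:sphere}(a) follows from Lemma \ref{lem:xi} and Proposition \ref{prop:goe}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(b)]
Let $a=a_N\to0$ with $\lambda:=N^{1/3}a^2\ge1$. For $0\le t\le a^{-2}$ put $\alpha=a\sqrt t$ and $\hat E_N(t)=a^{-1}\sqrt NE_N(\alpha)$. Then
\begin{equation}\label{eq:rescaled}
\frac{\Delta_N}{a\sqrt N}=\sup_t\big\{b\hat E_N(t)-a^{-1}\sqrt N\,d(a\sqrt t)\big\}.
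\end{equation}
By \eqref{eq:coupling}, uniformly in $t$,
\[
\hat E_N(t)=\frac{1+x}{2\sqrt\lambda}\,\cA\Big(\frac{4\lambda t}{(1+x)^2}\Big)+(1+t)\,o_\PP(1).
\]
By Brownian scaling $\lambda^{-1/2}\cZ(\lambda\,\cdot)$ has the law of $\cZ$. So Lemma \ref{lem:A}(b) shows that $\sup_t|\hat E_N(t)|/(1+t)$ is tight. It also shows that $\hat E_N$ converges in law, locally uniformly, to $\cA$ if $\lambda=1$ and to $\cZ$ if $\lambda\to\infty$.

If $d(\alpha)\sim\fc\,\alpha^p$, take $a=N^{-1/(2(p-1))}$. Then $\lambda=1$ for $p=4$ and $\lambda\to\infty$ for $p>4$. The penalty in \eqref{eq:rescaled} converges locally uniformly to $\fc\,t^{p/2}$. It is also at least a constant multiple of $t^{p/2}$ for all $t$, because $d>0$ on $(0,1]$. So the maximizing $t$ is tight, and the stated limits follow.

If $d(\alpha)/\alpha^4\to\infty$, take $a=N^{-1/6}$. The penalty vanishes at $0$, is at least a constant multiple of $t^2$, and diverges uniformly on compact subsets of $(0,\infty)$. As $\cA$ is continuous at $0$, the limit is $b\cA(0)$. The case $f=0$ and \cite{TW} show that $\cA(0)$ has the GOE Tracy-Widom law.

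Conversely, suppose $d(\alpha_n)\le C_0\alpha_n^4$ for some $\alpha_n\downarrow0$. Along $N=\lceil\alpha_n^{-6}\rceil$, any limit law of $N^{-1/3}\Delta_N$ stochastically dominates $\max\{b\cA(0),b\cA(1)-C_0\}$. It therefore differs from the law of $b\cA(0)$, provided that $\cA(1)-\cA(0)$ is unbounded above. To check this, add $\varphi(s)=\min(2k^2s,k)$ to $B$, where $k\ge1$. This adds $4k^2\int_0^{1/(2k)}\phi^2$ to $Q(\phi)$. The added term is at most $\frac12\|\phi'\|^2$ if $\phi(0)=0$, and at least $k$ for $\phi=e^{-s/2}$. By \eqref{eq:formbound} the shifted path has $\cA(1)-\cA(0)\ge k-CK^6$. Its law is equivalent to that of $B$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(c)]
By \eqref{eq:macro} the maximizing $\alpha\ge0$ tends to $\hat\alpha$ in probability. Near $\hat\alpha$ the functions $Z_N,V_N$ and their first two derivatives are $O_\prec(1)$ by \eqref{eq:cauchy}. By Lemma \ref{lem:expand}, with $u$ ranging over a small fixed neighborhood of $0$,
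\[
\Delta_N=\sup_u\big\{b\sqrt NZ_N(\hat\alpha+u)-bV_N(\hat\alpha+u)-Nd(\hat\alpha+u)\big\}+o_\PP(1).
\]
Comparison with $u=0$ shows that the maximizer satisfies $N|u|^p\prec\sqrt N|u|$, that is, $u\prec a:=N^{-1/(2(p-1))}$. For such $u$ the expression in braces equals
\[
b\sqrt NZ_N(\hat\alpha)-bV_N(\hat\alpha)+b\sqrt NZ_N'(\hat\alpha)u-(\fc+o(1))N|u|^p+O_\prec(\sqrt Na^2).
\]
Maximizing over $u$ gives \eqref{eq:second}, once we know that $Z_N'(\hat\alpha)$ is tight.

By Lemma \ref{lem:expand} and \eqref{eq:macro}, $|\Xi_N-\Xi_N^*|\le CN^{-c}$ on a fixed interval around $\sqrt{1-\hat\alpha^2}$, with probability tending to one. Both functions have second derivative $O_\prec(1)$ there. Difference quotients with step $N^{-c/2}$ show that their first derivatives differ by $o_\PP(1)$. This proves the tightness and the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}(c)]
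Fix $\eps>0$. Choose $\eps'$ so small that for $|\alpha|\le\eps'$ the maximum defining $d(\alpha)$ is attained with $|r-\hat r|\le\eps$. By \eqref{eq:macro} the supremum in \eqref{eq:ball} can be restricted to these $\alpha$ and $r$, with probability tending to one. Replacing $br^2E_N$ by $b\hat r^2E_N$ changes the rescaled objective in \eqref{eq:rescaled} by $\eps(1+t)O_\PP(1)$. Now repeat the proof of Theorem \ref{thm:sphere}(b) and let $\eps\downarrow0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Monomials}
Let $f(\alpha)=\theta\alpha^k$ with $\theta>0$ and $k\ge2$. By \cite[Lemma 5.1]{BF} there is an explicit $\beta_c$ such that the overlap is non-zero for $\beta<\beta_c$, which is the range treated there. Theorem \ref{thm:sphere} completes the phase diagram.

For $\beta>\beta_c$ we have $\cM=\{0\}$ and $d(\alpha)$ is of order $\alpha^2$, so the fluctuations are Tracy-Widom. For $\beta=\beta_c$ and $k=2$ we have $d(\alpha)\sim b\alpha^4/4$, and $N^{-1/3}\Delta_N$ converges to $b\Lambda(0)$, the critical law of \cite{BV}. For $\beta=\beta_c$ and $k\ge3$ we have $\cM=\{0,\hat\alpha\}$ with $\hat\alpha^2=k(k-2)/(k-1)^2$. For the GOE this gives
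\[
N^{-1/2}\Delta_N\overset d\longrightarrow\beta\hat\alpha\max(g_0,0).
\]

\subsection{Polynomials with intermediate exponents}
For $m\ge2$ let $f$ be the Taylor polynomial of $2b(1-\sqrt{1-\alpha^2})$ of degree $2m-2$. All coefficients of this series in $\alpha^2$ are positive. So $\cM=\{0\}$, $d(\alpha)$ is of order $\alpha^{2m}$, and the ground state fluctuates on the scale $N^{(m-1)/(2m-1)}$. For instance, $f(\alpha)=b(\alpha^2+\alpha^4/4)$ gives
\[
N^{-2/5}(L_N-2bN)\overset d\longrightarrow b\sup_{t\ge0}\Big\{2t\int_0^\infty e^{-ts}dB_s-\frac{t^3}8\Big\}.
\]
Thus the fluctuation exponents of polynomial spikes are exactly $\frac13,\frac25,\frac37,\dots$ and $\frac12$.

\subsection{The TAP free energy}
Let $\beta>1/\sqrt2$, $g(r)=\frac12\log(1-r^2)+\frac{\beta^2}2(1-r^2)^2$ and $\mathcal R=[\hat r,1)$, where $\hat r^2=1-1/(\sqrt2\beta)$. As $g(r)\to-\infty$ for $r\to1$, we may cut $\mathcal R$ off below $1$. Let $f(\alpha)=\theta\alpha^k$ with $k\ge3$, and with $\theta$ below the threshold of \cite[Section 5]{BF}. Then $(0,\hat r)$ is the only maximizer of $\tilde\cB$. It has zero overlap and lies on the boundary of $\mathcal R$, so it is not covered by the fluctuation result of \cite{BF}.

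Since $\tilde\cB(\alpha,r)\le\tilde\cB(0,r)+\theta|\alpha|^k-b\hat r^2\alpha^2$, Theorem \ref{thm:ball}(c) shows that $N^{-1/3}\tilde\Delta_N$ converges to $b-\frac12$ times a Tracy-Widom variable. This is the law that Baik and Lee \cite{BL} found for the low temperature free energy of the model without spike.

\end{document}
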